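\documentclass[aps,reprint,letterpaper,amsmath,amssymb,longbibliography]{revtex4-1}

\begin{document}

\title{Speed limit on the buildup of spatial coherence set by the momentum
distribution of polaritons in a semiconductor microcavity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The growth of spatial coherence is related to the polariton momentum
distribution for an arbitrary gain and potential landscape. It is shown that,
at a fixed shape of the emitting spot, neither the rms fringe visibility nor
the condensate fraction can grow faster than
$(\hbar/m)\sigma_0\sqrt{\sigma^2-\sigma_0^2}$, up to explicit terms describing
energy relaxation and nonlinear fluctuations. Here $\sigma$ is the true rms
width of the momentum distribution and $\sigma_0$ is the width calculated from
the visibility with a uniform phase. The coefficient is optimal. Thus, when
those terms are small, the two widths must disagree while coherence is growing.
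For a Gaussian spot, a sharp lower bound on the disagreement is obtained in
terms of the growth rate of the coherence length. Its magnitude is comparable to
the discrepancy reported for a GaAs microcavity under picosecond excitation.
\end{abstract}

\maketitle

Microcavity polaritons condense far from equilibrium, in a spot where a
reservoir of excitons both amplifies and repels them
\cite{Kasprzak06,Wouters07}. The light that they emit carries their one-particle
density matrix, so that the formation of the condensate can be followed in real
space and in momentum space on a picosecond scale.

The onset of spatial coherence was resolved in time in
\cite{Nardin09,Belykh13}; in Ref.~\cite{Belykh13}, coherence was found to expand
at a nearly constant velocity of about $10^8$~cm/s. Mylnikov \emph{et al.}
\cite{Mylnikov15} then measured the coherence length $r_c$ together with the
width $\Delta k$ (FWHM) of the momentum distribution. At the fast stage of the
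kinetics, the product $r_c\Delta k$ was well above the ideal-gas values of
2--3.3, and $\Delta k$ disagreed with the width calculated from the visibility
for a uniform phase. They tentatively ascribed this to a nonuniform phase, caused
for example by topological defects. It remained open whether the discrepancy is
accidental and what determines its size. Recent experiments and simulations have
revealed transient oscillations of coherence \cite{Fabricante26} and a finite
speed of phase transfer between condensates \cite{Aristov26}. For homogeneous
closed gases, a diffusive limit on the spreading of coherence has been observed
\cite{Martirosyan25} and analyzed \cite{Cao26}.

Several theoretical results bear on this question. A repulsive reservoir drives
an outflow that modifies the momentum distribution \cite{Wouters08}. In optics,
the overall degree of coherence is invariant under lossless propagation
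\cite{Bastiaans86}, and in free space the coherence area grows as the rays
diverge \cite{Pedersen00}. A self-similar Gaussian solution is known for
amplifying media with a parabolic profile \cite{Dudorov99}. General speed limits
for non-Hermitian evolution \cite{Hornedal24,Nishiyama24} involve the size of the
gain itself, which is large and poorly known in a pulsed experiment.

In the present work, an exact sum rule for the visibility is derived from which
the gain and the potential drop out, whatever their dependence on position and
time. It limits the rate of coherence growth by the very discrepancy studied in
Ref.~\cite{Mylnikov15}. To my knowledge, this sum rule and the resulting bounds
are new. No new measurements or simulations are reported.

The polaritons are described by a classical random field obeying
\begin{equation}
\partial_t\psi=\frac{\hbar}{2m}(i+\beta)\nabla^2\psi+u\psi+\eta+\xi .
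\label{model}
\end{equation}
Here $\beta\ge0$ is the energy-relaxation parameter, and $u(\mathbf r,t)$ is an
arbitrary nonrandom complex function: $2\,\mathrm{Re}\,u$ is the net gain and
$V=-\hbar\,\mathrm{Im}\,u$ is the potential, including disorder. The spontaneous
source $\xi$ is an It\^o noise with
$\langle\xi(\mathbf r,t)\xi^*(\mathbf r',t')\rangle
=S(\mathbf r,\mathbf r',t)\delta(t-t')$, where the brackets denote averaging over
pulses. The field $\eta$ collects all remaining terms, such as the fluctuating
parts of the interaction energy and of the reservoir. It vanishes at the stage of
linear amplification, and also if gain and potential respond only to the mean
density. The usual nonlinear reservoir models
\cite{Wouters07,Wouters09,Fabricante26} have the form \eqref{model}.

Division of $\psi$ by the square root of the mean polariton number $N(t)$
preserves this form. The density matrix
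$\rho(\mathbf r,\mathbf r')=\langle\psi(\mathbf r)\psi^*(\mathbf r')\rangle$ can
therefore be given unit trace, and $\nu=(\int\langle|\eta|^2\rangle)^{1/2}$ is
then a rate. Integrals run over the cavity plane. It is assumed that $\rho$ is
smooth and decays fast enough for integration by parts, and that the density
$p(\mathbf r)=\rho(\mathbf r,\mathbf r)$ is positive. With
$p'=p(\mathbf r')$, the fringe visibility is $|g|=|\rho|/\sqrt{pp'}$. Let
\begin{equation}
q(\mathbf r)=\int p'|g|^2\,d^2r',\qquad
\mu^2=\int pq=\mathrm{Tr}\,\rho^2 .
\label{qmu}
\end{equation}
Thus, $\mu$ is the rms visibility over all pairs of points. A second measure of
coherence is the condensate fraction $f$, the largest eigenvalue of $\rho$
\cite{Penrose56}. Clearly, $f\le\mu$ and $q=\rho^2(\mathbf r,\mathbf r)/p\le f$.
The only assumption about the source is that its correlation area does not exceed
the local coherence area of the field:
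\begin{equation}
\int|S(\mathbf r,\mathbf r')|\,d^2r'
\le S(\mathbf r,\mathbf r)\,\frac{q(\mathbf r)}{p(\mathbf r)} .
\label{source}
\end{equation}

The momentum distribution $I(\mathbf k)$ is the Fourier transform, with respect to
$\mathbf d$, of $\int\rho(\mathbf r+\mathbf d,\mathbf r)\,d^2r$. Replacing $\rho$
by $|\rho|$ gives the uniform-phase distribution calculated in
Ref.~\cite{Mylnikov15}. Let $\sigma^2$ and $\sigma_0^2$ be the mean values of
$k^2$ for these two distributions. They are variances when the mean wave vector
is zero, as for a symmetric spot; otherwise, everything below holds for moments
about $\mathbf k=0$. Write
\begin{equation}
\nabla\psi=\mathbf a\psi+\boldsymbol\chi,\quad
\langle\boldsymbol\chi\psi^*\rangle=0,\quad
\mathbf a=\frac{\nabla p}{2p}+i\boldsymbol\kappa ,
\end{equation}
and put $\theta=\langle|\boldsymbol\chi|^2\rangle/p$. The vector
$\boldsymbol\kappa$ is the gradient of the fringe phase at coinciding points, and
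$\mathbf v=\hbar\boldsymbol\kappa/m$ is the mean flow velocity. At
$\mathbf r'=\mathbf r$, one has
$\nabla\cdot\nabla'\rho=\nabla\cdot\nabla'|\rho|+p\kappa^2$, while
$\sigma^2=\int p(|\mathbf a|^2+\theta)$. Hence
\begin{equation}
\sigma_\varphi^2\equiv\sigma^2-\sigma_0^2=\int p\kappa^2,\qquad
\int p\theta\le\sigma_0^2 .
\label{widths}
\end{equation}
Static decompositions of this kind are familiar for partially coherent beams
\cite{Bastiaans86,Santarsiero99}. Note that only the pulse-averaged current enters
Eq.~\eqref{widths}. Vortices that appear at random and carry no mean current
reduce the visibility, but do not contribute to $\sigma_\varphi$.

The main result is that both $Q=\mu$ and $Q=f$ obey
\begin{multline}
\frac{dQ}{dt}\le\frac{\hbar}{m}\Bigl[\sqrt{1+\beta^2}\;
\sigma_0\sqrt{\sigma^2-\sigma_0^2}+\beta\sigma_0^2\Bigr]\\
+\nu+\frac12\int|\partial_tp| .
\label{main}
\end{multline}
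The last term is measured by imaging the spot. It accounts for the fact that a
coherent region can be made brighter without changing any visibility, and it
vanishes if the spot grows in intensity at a fixed shape. If also $\beta=\nu=0$,
then $\hbar\,dQ/dt$ is at most twice the geometric mean of the flow energy
$\hbar^2\sigma_\varphi^2/2m$ and the remaining kinetic energy
$\hbar^2\sigma_0^2/2m$. In this case, agreement of the two widths excludes any
growth of coherence, however strong the pump.

To prove Eq.~\eqref{main}, note that $dQ/dt=\mathrm{Tr}(B\,\partial_t\rho)$. For
$Q=\mu$, the operator is $B=\rho/\mu$. For $Q=f$, it is the projector on the
condensate mode $\phi_0$ (at a level crossing, one-sided derivatives are meant).
In both cases, $B$ commutes with $\rho$ and $0\le B\le1$. Define
\begin{equation}
b(\mathbf r)=\frac{(B\rho)(\mathbf r,\mathbf r)}{p(\mathbf r)},\qquad
\zeta=B\psi-b\psi .
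\end{equation}
Since $0\le B\rho B\le B\rho\le\rho$, at every point
\begin{equation}
0\le b\le1,\quad\langle\psi\zeta^*\rangle=0,\quad
\langle|\zeta|^2\rangle\le pb(1-b)\le p/4 .
\label{zeta}
\end{equation}
Separate the effect of the changing density profile by writing
\begin{equation}
\frac{dQ}{dt}=W+\int b\,\partial_tp .
\label{split}
\end{equation}
Because $\int\partial_tp=0$, the integral equals $\int(b-\frac12)\partial_tp$,
which is at most $\frac12\int|\partial_tp|$. The quantity $W$ is linear in
$\partial_t\rho$. A drift term $F$ in Eq.~\eqref{model} adds
$\langle F(\mathbf r)\psi^*(\mathbf r')\rangle
+\langle\psi(\mathbf r)F^*(\mathbf r')\rangle$ to $\partial_t\rho$ and therefore
adds $2\,\mathrm{Re}\int\langle F\zeta^*\rangle$ to $W$. By Eq.~\eqref{zeta}, the
term $u\psi$ contributes exactly zero. Integrating the kinetic term by parts gives
the sum rule
\begin{equation}
W=\frac{\hbar}{m}(\mathrm{Im}\,J-\beta\,\mathrm{Re}\,J)
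+2\,\mathrm{Re}\!\int\!\langle\eta\zeta^*\rangle+W_S ,
\label{sumrule}
\end{equation}
where $J=\int\langle\nabla\psi\cdot\nabla\zeta^*\rangle$ and
$W_S=\mathrm{Tr}(BS)-\int b\,S(\mathbf r,\mathbf r)$.

The second term in Eq.~\eqref{sumrule} is at most $\nu$, by the Cauchy--Schwarz
inequality and Eq.~\eqref{zeta}. This estimate can be generous: for a contact
interaction and circular Gaussian statistics the term vanishes, since
$\langle|\psi|^2\psi\zeta^*\rangle=2p\langle\psi\zeta^*\rangle=0$. The third term
is nonpositive. Indeed, put $e=p/\mu$ for $Q=\mu$ and $e=|\phi_0|^2$ for $Q=f$.
Then $|B(\mathbf r,\mathbf r')|\le[e(\mathbf r)+e(\mathbf r')]/2$ and
$b\ge eq/p$, so that Eq.~\eqref{source} gives
$\mathrm{Tr}(BS)\le\int b\,S(\mathbf r,\mathbf r)$.

It remains to estimate the first term, to be denoted by $W_k$. Substitution of
$\zeta$ yields
\begin{equation}
J=\int\langle|\nabla\psi_B|^2\rangle
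-\int p\bigl[b(|\mathbf a|^2+\theta)+\mathbf a\cdot\nabla b\bigr],
\label{J}
\end{equation}
where $\psi_B=B^{1/2}\psi$ is a field with the density matrix $B\rho$. In
particular, $\mathrm{Im}\,J=-\int p\,\boldsymbol\kappa\cdot\nabla b$. Let
$\mathbf w=\langle\boldsymbol\chi\zeta^*\rangle/p$. Differentiating the kernel of
$B\rho=\rho B$ with respect to its first argument gives
\begin{equation}
\langle\psi_B^*\nabla\psi_B\rangle
=\langle(B\psi)^*\nabla\psi\rangle=p(\mathbf w+b\mathbf a).
\end{equation}
The real part of this expression is $\frac12\nabla(bp)$, whence
$\nabla b=2\,\mathrm{Re}\,\mathbf w$. The Cauchy--Schwarz inequality gives
\begin{equation}
|\mathbf w|^2\le\theta b(1-b)\le\frac{\theta}{4},\quad
\langle|\nabla\psi_B|^2\rangle\ge\frac{p}{b}|\mathbf w+b\mathbf a|^2 .
\label{cs}
\end{equation}
Points with $b=0$ have $\mathbf w=0$, and terms divided by $b$ are omitted there.
When the second inequality is inserted in $\mathrm{Re}\,J$, all terms containing
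$\nabla p$ cancel, leaving
\begin{multline}
W_k\le\frac{\hbar}{m}\int p\Bigl[-2\boldsymbol\kappa\cdot
(\mathrm{Re}\,\mathbf w+\beta\,\mathrm{Im}\,\mathbf w)\\
+\beta\bigl(b\theta-|\mathbf w|^2/b\bigr)\Bigr],
\label{Wk}
\end{multline}
with equality for $\beta=0$. The square bracket does not exceed
$\sqrt{1+\beta^2}\,|\boldsymbol\kappa|\sqrt\theta+\beta\theta$. One more
application of the Cauchy--Schwarz inequality, together with
Eq.~\eqref{widths}, completes the proof of Eq.~\eqref{main}. Bounding a rate by a
current times a gradient is the method used by Hamazaki for position-dependent
observables \cite{Hamazaki22}. The additional step here is that a nonlinear
measure of coherence reduces to such an observable, $b$, with no trace of the gain.

For $Q=\mu$, one has $b=q/\mu$ and
$\mu W=\frac12\iint pp'\,\partial_t|g|^2$. With $\beta=\eta=S=0$,
Eq.~\eqref{sumrule} then takes the form
\begin{equation}
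\iint pp'\,\bigl(\partial_t+\mathbf v\cdot\nabla
+\mathbf v'\cdot\nabla'\bigr)|g|^2=0 .
\label{advect}
\end{equation}
On average, the visibility is carried along by the flow. It grows at fixed slits
only because polaritons that were close together have moved apart.

The coefficient $\hbar/m$ in Eq.~\eqref{main} cannot be lowered. Take
$\beta=\eta=S=0$, a Gaussian $p$, and
$\psi=\sqrt p\,e^{i\varphi}(A_1\cos\vartheta+A_2\sin\vartheta)$, where $A_{1,2}$
are independent amplitudes with zero mean and unit variance. Choose
$\mathrm{Re}\,u$ so that $\partial_tp=0$. Let $\vartheta(x)$ be odd, vanish in the
central part of the spot, and equal $\pm\pi/4$ in its far wings. The two terms in
$\psi$ are then the eigenmodes of $\rho$, with $f$ as close to unity as desired,
and $\theta=|\nabla\vartheta|^2$. Moreover,
$|\nabla b|=C|\sin2\vartheta|\sqrt\theta$, where $C=1$ for $Q=f$ and
$C=(2f-1)/\mu$ for $Q=\mu$. Now add to $\vartheta$ an odd ripple in the wings, with
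amplitude tending to zero and slope tending to infinity. The ripple dominates
$\sigma_0$, so that $\int p|\nabla b|^2/\sigma_0^2\to C^2$. Finally, take
$\varphi$ proportional to $-b$. The ratio of the two sides of Eq.~\eqref{main}
tends to $C$, which is arbitrarily close to unity.

A stronger bound holds in the geometry of Ref.~\cite{Mylnikov15}, where
$p\propto\exp(-2r^2/L^2)$ and the visibility depends only on
$d=|\mathbf r-\mathbf r'|$. Suppose that $|g|$, and hence $|g|^2$, is a
superposition of the functions $\exp(-\lambda d^2)$ with nonnegative weights. This
class includes Gaussian, exponential, and stretched-exponential decay, and laws of
the form $(1+d^2/d_0^2)^{-s}$. Define the expansion rate of coherence by
\begin{equation}
H=\frac{\mu W}{K},\qquad K=-\int p\,\mathbf r\cdot\nabla q>0 .
\end{equation}
If the visibility keeps its shape as a function of $d/r_c$, then
$\partial_t|g|^2=-(\dot r_c/r_c)(\mathbf r\cdot\nabla+\mathbf r'\cdot\nabla')|g|^2$,
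and $H$ is exactly $\dot r_c/r_c$. The bound reads
\begin{equation}
H\le\frac{4\sqrt2}{3}\,\frac{\hbar\sigma_\varphi}{mL}
+c_1\frac{\beta\hbar\sigma^2}{m}+c_2\nu ,
\label{rc}
\end{equation}
where $c_1=q(0)/K$ and $c_2=\mu/K$ depend only on the measured profiles. For
$|g|=\exp(-d/r_c)$ with $r_c=L/2$, the integrals reduce to error functions and give
$c_1\approx2.1$ and $c_2\approx4.2$. The cusp of the exponential must be rounded at
short distances for $\sigma$ to be finite. For $\beta=0$ this is immaterial, since
only $\sigma_\varphi$ enters.

To derive Eq.~\eqref{rc}, use
$-2\boldsymbol\kappa\cdot\mathrm{Im}\,\mathbf w-|\mathbf w|^2/b\le b\kappa^2$ in
Eq.~\eqref{Wk}. With the notation $\|X\|^2=\int p|X|^2$, this gives
\begin{equation}
HK\le\frac{\hbar}{m}\bigl[\sigma_\varphi\|\nabla q\|
+\beta\sigma^2\max q\bigr]+\mu\nu .
\label{general}
\end{equation}
A component $\exp(-\lambda d^2)$ of $|g|^2$ contributes
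$q_\lambda\propto\exp(-2zr^2/L^2)$ to $q$, where
$z=\lambda L^2/(\lambda L^2+2)<1$. Thus $\max q=q(0)$. Evaluating the Gaussian
integrals, one finds
\begin{equation}
-\int p\,\mathbf r\cdot\nabla q_\lambda
=\frac{L}{\sqrt2}\Bigl[1-\frac{z^2}{(1+z)^2}\Bigr]\|\nabla q_\lambda\| .
\end{equation}
The bracket is at least $3/4$. Summation over $\lambda$ and the triangle inequality
give $K\ge3L\|\nabla q\|/(4\sqrt2)$, which proves Eq.~\eqref{rc}. The constant is
sharp: for $\beta=\eta=S=0$, equality is approached by a Gaussian visibility with
$r_c\ll L$ and a phase proportional to $-q$.

Equation \eqref{rc} needs no assumption about the phase. More can be said if, at a
given moment, $\rho=\sqrt{pp'}\,|g|\,e^{i[\varphi(\mathbf r)-\varphi(\mathbf r')]}$,
as assumed in Eq.~(1) of Ref.~\cite{Mylnikov15}. For $\beta=\eta=S=0$, the real
part of the equation for $\ln\rho$ is then
\begin{multline}
(\partial_t+\mathbf v\cdot\nabla+\mathbf v'\cdot\nabla')\ln|\rho|\\
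=\mathrm{Re}(u+u')-\tfrac12(\nabla\cdot\mathbf v+\nabla'\cdot\mathbf v').
\end{multline}
Subtracting half of this equation taken at $(\mathbf r,\mathbf r)$ and half of it
taken at $(\mathbf r',\mathbf r')$ shows that the integrand of Eq.~\eqref{advect}
vanishes for every pair of points. If the visibility is a strictly decreasing
function of $d/r_c$ that keeps its shape, it follows that
$(\mathbf v-\mathbf v')\cdot(\mathbf r-\mathbf r')=Hd^2$. Therefore,
$\mathbf v-H\mathbf r$ is a rigid motion and, being a gradient, is constant. The
phase is thus fixed by the kinetics of $r_c$:
\begin{equation}
\varphi(\mathbf r)=\frac{m}{2\hbar}\,\frac{\dot r_c}{r_c}\,r^2 ,
\label{phase}
\end{equation}
up to constant and linear terms. A linear term shifts $I(\mathbf k)$ without
broadening it, contrary to a remark in Ref.~\cite{Mylnikov15}.

With the phase \eqref{phase}, integration over the midpoint of $\mathbf r$ and
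$\mathbf r'$ shows that $I(\mathbf k)$ is the Fourier transform of
\begin{equation}
|g(d)|\,e^{-k_0^2d^2/2},\qquad
k_0^2=\frac1{L^2}+\Bigl(\frac{mL\dot r_c}{2\hbar r_c}\Bigr)^2 .
\label{voigt}
\end{equation}
It is consequently a superposition of centered Gaussians, each with a variance of
at least $k_0^2$ per axis. Its FWHM is at least $2\sqrt{2\ln2}\,k_0$, and so
\begin{equation}
r_c\Delta k>\sqrt{2\ln2}\;\frac{mL\dot r_c}{\hbar} .
\label{product}
\end{equation}
The same holds in the one-dimensional form used in Ref.~\cite{Mylnikov15}. When
coherence expands at a constant velocity, the lower bound on $\Delta k$ falls as
$1/r_c$. The distribution can therefore narrow as coherence grows, while
$r_c\Delta k$ stays above a value set by $mL\dot r_c/\hbar$ and unrelated to
equilibrium.

For an estimate, take $m=5\times10^{-32}$~g, so that
$\hbar/m\approx2.1~\mu\mathrm m^2$/ps, and $L=14~\mu$m \cite{Mylnikov15}. Identify
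$\dot r_c$ with the expansion velocity of 0.6--1~$\mu$m/ps found in
Ref.~\cite{Belykh13} at a somewhat different detuning. The right-hand side of
Eq.~\eqref{product} is then 4.7--7.8, well above 3.3, with no fitted parameter. At
$r_c=7~\mu$m and $\dot r_c=0.6~\mu$m/ps, one has $H\approx0.086$~ps$^{-1}$, and
Eq.~\eqref{rc} with $\beta=\nu=0$ requires
$\sigma_\varphi\ge0.30~\mu\mathrm m^{-1}$. For the exponential visibility, the
one-dimensional transform of Eq.~\eqref{voigt} is a Voigt profile with
$\Delta k\approx0.86~\mu\mathrm m^{-1}$, compared with $0.37~\mu\mathrm m^{-1}$ for
a uniform phase. The polariton--polariton interaction is too weak to supply this
growth on the rising edge. With $\alpha=10^{-12}$~meV\,cm$^2$ and $10^3$ polaritons
in $10^{-6}$~cm$^2$, its contribution to $c_2\nu$ is of order $0.006$~ps$^{-1}$.

The flow also outlasts the growth of coherence. Let $\beta=0$, let $S$ be real, and
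retain the full repulsive interaction, $\eta=-i(\alpha N/\hbar)|\psi|^2\psi$. The
density and the current $\mathbf j=p\mathbf v$ obey the continuity and virial
relations
\begin{align}
\partial_tp&=-\nabla\cdot\mathbf j+2p\,\mathrm{Re}\,u+S(\mathbf r,\mathbf r),\\
\int\mathbf r\cdot\partial_t\mathbf j
&=\Bigl(\frac{\hbar\sigma}{m}\Bigr)^2
+2\int\mathbf r\cdot\mathbf j\,\mathrm{Re}\,u+D,
\end{align}
where $mD=\alpha N\int\langle|\psi|^4\rangle-\int p\,\mathbf r\cdot\nabla V$.
Multiply the first relation by $\mathbf r\cdot\mathbf v$, integrate, and subtract it
from the second. The gain cancels again, and Eq.~\eqref{widths} gives
\begin{equation}
\int p\,\mathbf r\cdot\bigl[\partial_t\mathbf v
+(\mathbf v\cdot\nabla)\mathbf v+\gamma\mathbf v\bigr]
=\Bigl(\frac{\hbar\sigma_0}{m}\Bigr)^2+D,
\label{virial}
\end{equation}
with $\gamma=S(\mathbf r,\mathbf r)/p$. For a potential that decreases away from the
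center, $D\ge0$. As long as the flow keeps the form $\mathbf v=h(t)\mathbf r$,
Eq.~\eqref{virial} implies $\dot h+h^2+\bar\gamma h>0$, where
$\bar\gamma=\int p\gamma r^2/\int pr^2$. Integrating the resulting linear inequality
for $1/h$, starting from $h(t_0)=h_0>0$, yields
\begin{equation}
h(t)\ge\frac{h_0}{1+h_0(t-t_0)}
\exp\Bigl(-\int_{t_0}^t\bar\gamma\,dt'\Bigr).
\label{persist}
\end{equation}
While stimulated scattering dominates and $\bar\gamma$ is negligible, the phase
curvature decays no faster than $1/t$, even if $r_c$ has stopped growing. For
$h_0=0.086$~ps$^{-1}$, a fivefold decrease takes at least $4/h_0\approx47$~ps. This
is comparable to the entire fast stage in Ref.~\cite{Mylnikov15}.

Note that these estimates do not constitute a fit to the experiment. The bounds do
not explain the drop in $r_c$ after its maximum, where fluctuations of the depleted
reservoir may make $\nu$ large. They also account for only a small part of the
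twofold discrepancy found close to threshold, where coherence grows slowly. In
addition, Ref.~\cite{Belykh13} attributes the growth of coherence to relaxation in
momentum space, and this cannot be excluded from the published numbers. By
Eq.~\eqref{rc}, a uniform phase in the example above would require
$\beta\sigma_0^2\gtrsim0.02~\mu\mathrm m^{-2}$, and neither factor was reported. The
two mechanisms can be told apart by moving the slits. A centered pair does not
detect the phase \eqref{phase}, whereas a pair centered at a distance $X$ from the
axis shows a fringe shift $mHX\Delta x/\hbar$. This is about 1~rad for
$X=\Delta x=5~\mu$m.

In conclusion, the rate at which a polariton condensate acquires coherence is
limited by the mismatch between its momentum distribution and the distribution
calculated from the visibility. The limit, Eq.~\eqref{main}, holds for any gain and
potential landscape, has an optimal coefficient, and includes energy relaxation and
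nonlinear fluctuations explicitly. When the latter two are weak, a nonuniform phase
is a necessary consequence of coherence growth and needs no defects or disorder. For
a Gaussian spot, Eq.~\eqref{rc} gives the least possible mismatch, and
Eqs.~\eqref{phase} and \eqref{product} determine the phase and bound $r_c\Delta k$
for shape-preserving growth. The constant expansion velocity of coherence and the
anomalous momentum width, observed in two separate experiments, are thereby
connected quantitatively.

\end{document}
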